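\documentclass[10pt,aps,twocolumn,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Rotating black holes and their thermodynamics with the full trace anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct asymptotically flat rotating black holes sourced by both parts of the trace anomaly, for arbitrary anomaly coefficients, any subextremal spin and all sufficiently large masses. The metrics are conformal to an algebraic deformation of Kerr, and we prove that their expansion in the couplings converges. Unlike the known rotating solution, which includes only the Gauss-Bonnet anomaly, they are circular and have an analytic bifurcate Killing horizon with constant surface gravity. A two-parameter family obeys the first law exactly. The first law also forces a logarithmic term in the entropy, whose coefficient is independent of the spin and agrees with the one-loop result.
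\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Introduction.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
When a conformal field theory is quantized on a curved spacetime, its stress-energy tensor acquires a trace that is the same in every state \cite{Capper,Duff}. In four dimensions, in a scheme with no $\Box R$ term,
\begin{equation}
8\pi g^{\mu\nu}\langle T_{\mu\nu}\rangle=\frac{\beta}{2}C^2-\frac{\alpha}{2}\mathcal G .
\label{eq:anomaly}
\end{equation}
The Gauss-Bonnet scalar $\mathcal G$ gives the type-A anomaly, and the squared Weyl tensor $C^2$ gives the type-B anomaly \cite{Deser}. The semiclassical Einstein equations $G_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle$ then require
\begin{equation}
R+\frac{\beta}{2}C^2-\frac{\alpha}{2}\mathcal G=0 .
\label{eq:trace}
\end{equation}
The traceless part of $\langle T_{\mu\nu}\rangle$ depends on the state and is rarely known. We follow Refs.~\cite{CCO,Fernandes} and close the system with an ansatz for the metric. Once Eq.~\eqref{eq:trace} is solved, the remaining Einstein equations determine a conserved stress-energy tensor with the trace \eqref{eq:anomaly}.

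For $\beta=0$, Cai, Cao and Ohta \cite{CCO} found static black holes in this way, with a logarithmic term in their entropy. Fernandes \cite{Fernandes} obtained a rotating solution of Kerr-Schild form, to which Ref.~\cite{GT} added radiation and a cosmological constant. Two problems remain.

The first is the type-B anomaly, which is present in every nontrivial unitary conformal theory. Ref.~\cite{Fernandes} includes it only to second order in the couplings. Exact static solutions with both anomalies were recently found for a tuned cosmological constant in Ref.~\cite{AnChen}, which leaves rotation open (see also Ref.~\cite{Tello} for a dilaton effective theory).

The second is thermodynamics. The event horizon of the rotating solution is not a Killing horizon \cite{Fernandes}, and such horizons do not in general have a uniform temperature \cite{DPM}. The closest progress concerns related solutions of Proca theories \cite{FernandesProca}, for which Ref.~\cite{Liu} established the zeroth and first laws to second order in the spin.

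In this Letter we solve both problems for black holes that are large compared with the lengths $\sqrt{|\alpha|}$ and $\sqrt{|\beta|}$, with no truncation in the couplings or in the spin. We first show that the zeroth law cannot hold in the Kerr-Schild family of Ref.~\cite{Fernandes}. We then move the angular dependence into a conformal factor and prove that solutions exist. Finally we solve the first law as an initial value problem posed at infinite mass. We set $G=c=\hbar=1$ and write
\begin{equation}
\varepsilon=\alpha-\beta .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Setup.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $x=\cos\theta$, $s=1-x^2$, $\Sigma=r^2+a^2x^2$ and $\Delta=r^2+a^2-F$. The Kerr-Schild metric with mass function $F(r,x)/2r$ is
\begin{equation}
\begin{aligned}
\hat g={}&-\frac{\Delta}{\Sigma}(dv-as\,d\varphi)^2+2\,dr\,(dv-as\,d\varphi)\\
&+\frac{\Sigma}{s}dx^2+\frac{s}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dv\right]^2 .
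\end{aligned}
\label{eq:KS}
\end{equation}
Subscripts $r$ and $x$ will denote derivatives. For every $F$ one has \cite{Fernandes}
\begin{equation}
\Sigma\hat R=F_{rr},\quad \Sigma\hat{\mathcal G}=2(F^2w)_{rr},\quad w=\frac{r^2-3a^2x^2}{\Sigma^3}.
\label{eq:scalars}
\end{equation}
For $\beta=0$, Eq.~\eqref{eq:trace} therefore integrates to
\begin{equation}
F-\alpha F^2w=2Mr-q .
\label{eq:KSsol}
\end{equation}
As in Ref.~\cite{Fernandes}, we require the mass function to have a constant limit $M$ at infinity. The function $q(x)$ is free, and that reference studies $q=0$.

If $\alpha a\neq0$, no choice of $q(x)$ gives a Killing horizon of constant surface gravity. Suppose that $r=r_H(x)>0$ is such a horizon, generated by $\partial_v+\Omega\,\partial_\varphi$. Its normal has $x$ component $-s\,r_H'/\Sigma$, so $r_H$ is a constant $r_+$, and $\Delta$ vanishes there. With $X=r_+^2+a^2$, the angular velocity and surface gravity are
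\begin{equation}
\Omega=\frac aX,\qquad \kappa=\frac{\Delta_r}{2X}\Big|_{r=r_+}.
\label{eq:kappa}
\end{equation}
Thus $F=X$ on the horizon, and $F_r$ is independent of $x$ there. The $r$ derivative of Eq.~\eqref{eq:KSsol} gives
\begin{equation}
2M=F_r-\alpha\left(2XF_r\,w+X^2w_r\right)\quad\text{at }r=r_+ .
\end{equation}
The right side is a rational function of $x$. Through $w_r$ it has poles of order four at $x=\pm ir_+/a$, so it cannot be constant. This is a contradiction.

The angular average of Eq.~\eqref{eq:KSsol} suggests a way forward. Write $\av f=\frac12\int_{-1}^1f\,dx$. Since $w=(x/\Sigma^2)_x$,
\begin{equation}
\av w=(r^2+a^2)^{-2}.
\label{eq:average}
\end{equation}
We define $F(r)$ by the averaged equation, with $\alpha$ replaced by a constant $\gamma$ that is to be determined:
\begin{equation}
F-\frac{\gamma F^2}{(r^2+a^2)^2}=N,\qquad N=2Mr-q .
\label{eq:seed}
\end{equation}
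Here $q$ is constant, and we take the root
\begin{equation}
F=\frac{2N}{1+\sqrt{1-4\gamma N/(r^2+a^2)^2}} .
\label{eq:F}
\end{equation}
Then $\hat g$ is a circular metric of the class studied in Refs.~\cite{Carter,GG}. Our ansatz is
\begin{equation}
g=e^{2\sigma(r,x)}\,\hat g .
\label{eq:ansatz}
\end{equation}
Like the Kerr-Schild ansatz, it has one unknown function of two variables.

We label the metrics by their horizon data
\begin{equation}
r_+,\qquad z=\frac{a^2}{r_+^2},\qquad D=\frac{\Delta_r(r_+)}{2r_+}.
\end{equation}
For $2\gamma<X$, Eq.~\eqref{eq:seed} and its derivative at $r_+$ give
\begin{equation}
\begin{aligned}
M&=r_+\left[1-D\left(1-2\gamma/X\right)\right],\\
q&=2Mr_+-X+\gamma .
\end{aligned}
\label{eq:Mq}
\end{equation}
At $\gamma=0$, $\hat g$ is the Kerr-Newman metric with squared charge $q$ of either sign. Kerr corresponds to $z=1-2D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
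\noindent{\bf{\em Solving the trace equation.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In terms of the Schouten tensor $P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$, one has $R=6\tr P$ and
\begin{equation}
\mathcal G=C^2+8\left[(\tr P)^2-\tr P^2\right].
\label{eq:GB}
\end{equation}
Equation \eqref{eq:trace} is therefore of second order in $\sigma$. It is a Lorentzian version of the equations of conformal geometry studied in Refs.~\cite{Viaclovsky,CGY}. Multiplied by $e^{4\sigma}\Sigma$, it reads
\begin{equation}
\begin{aligned}
\mathcal E\equiv{}&e^{2\sigma}\left\{F_{rr}-6\left[(\Delta\sigma_r)_r+(s\sigma_x)_x+\Delta\sigma_r^2+s\sigma_x^2\right]\right\}\\
&-\frac{\varepsilon}{2}\Sigma\hat C^2-\frac{2\alpha}{\Sigma}Z=0 ,
\end{aligned}
\label{eq:E}
\end{equation}
where $Z=2e^{4\sigma}\Sigma^2[(\tr P)^2-\tr P^2]$. Both $Z$ and $\hat C^2$ are written out in part A of the \textit{Supplemental Material}. They contain $a$ only through $a^2$, so Eq.~\eqref{eq:E} also makes sense for $-1<z<0$. We admit these unphysical values so that $z=0$ is an interior point of parameter space.

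Use $r_+$ as the unit of length and put $r=1+D(\lambda-1)$. At $\gamma=0$ we have $\Delta=D^2(\lambda^2-1)$, and the linear part of the square bracket in Eq.~\eqref{eq:E} is $L\sigma$, with
\begin{equation}
L=\partial_\lambda(\lambda^2-1)\partial_\lambda+\partial_x(1-x^2)\partial_x .
\end{equation}
This is the Laplacian of $Y=\mathbb H^2\times S^2$ acting on functions of $\lambda$ and $x$. Here $\lambda$ is the hyperbolic cosine of the distance from an origin in the hyperbolic plane $\mathbb H^2$. The horizon and the axis thus become interior points of $Y$.

Let $\mathcal B^k$ be the Banach space of functions on $Y$ that depend only on $(\lambda,x)$, are even in $x$, and have finite H\"older norm
\begin{equation}
\|u\|_k=\|\lambda^{5/2}u\|_{C^{k,1/2}(Y)} .
\end{equation}
The weight excludes a $1/r$ tail in $\sigma$. This requirement is what fixes $\gamma$.

\smallskip
\noindent\textbf{Theorem 1.} \textit{Let $K$ be a compact subset of $\{z>-1,\ D>0\}$. There are $\eta,\eta'>0$ such that, for $(z,D)\in K$ and $|\alpha|+|\beta|<\eta r_+^2$, Eq.~\eqref{eq:E} has exactly one solution $(\sigma,\gamma)\in\mathcal B^2\times\mathbb R$ with $\|\sigma\|_2+|\gamma|/r_+^2<\eta'$. The pair $(\sigma,\gamma/r_+^2)$ is analytic in $(z,D,\alpha/r_+^2,\beta/r_+^2)$ and vanishes at $\alpha=\beta=0$. Moreover $\Delta>0$ for $r>r_+$, and $\sigma$ is an analytic function of $(r,x)$ that extends across $r=r_+$ and $x=\pm1$.}
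\smallskip

\noindent\textit{Proof.} We use two facts, proved in parts B and C of the \textit{Supplemental Material}.

(i) For small $\gamma$, $\Delta>0$ when $r>1$, and $\mathcal E$ is an analytic function of $(\sigma,\gamma,z,D,\alpha,\beta)\in\mathcal B^2\times\mathbb R^5$ with values in $\mathcal B^0$. It is given by a second-order differential operator on $Y$ that is analytic in all its arguments.

(ii) The map $L:\mathcal B^2\to\mathcal B^0$ is injective. Its range consists of the functions $h$ with $\int_1^\infty\av h\,d\lambda=0$.

At $\sigma=0$ and $\gamma=\alpha=\beta=0$, we have $\mathcal E=0$ for every $(z,D)$. By Eq.~\eqref{eq:seed}, the derivative of $\mathcal E$ with respect to $(\sigma,\gamma)$ at this point is
\begin{equation}
(\dot\sigma,\dot\gamma)\mapsto\dot\gamma\,h_*-6L\dot\sigma,\qquad h_*=\left[\frac{N^2}{(r^2+a^2)^2}\right]_{rr}.
\label{eq:linear}
\end{equation}
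Since $N(1)=X$ and $N_r=2(1-D)$ there,
\begin{equation}
\int_1^\infty h_*\,dr=\frac{4D}{X}\neq0 .
\end{equation}
So $h_*$ spans a complement of the range of $L$, and the map \eqref{eq:linear} is an isomorphism from $\mathcal B^2\times\mathbb R$ to $\mathcal B^0$. The analytic implicit function theorem \cite{Deimling} gives existence, local uniqueness and analytic dependence. Compactness of $K$ gives uniform $\eta$ and $\eta'$.

For small $\eta$, the principal symbol of the equation at the solution is uniformly close to that of $-6L$. The equation is therefore elliptic on all of $Y$. A $C^{2,1/2}$ solution of an analytic elliptic equation of second order is analytic \cite{Morrey}, so $\sigma$ is analytic on $Y$. A convergent power series that is invariant under rotations of a plane is a convergent series in the squared radius. Applying this at the origin of $\mathbb H^2$ and at the poles of $S^2$ shows that $\sigma$ is analytic in $(\lambda,x)$ at $\lambda=1$ and $x=\pm1$. \hfill$\square$
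\smallskip

The solution is thus the sum of a convergent series in the couplings, and each order follows by inverting the map \eqref{eq:linear}. We will need the first order about Kerr. There $Z=0$ and $\hat C^2=\hat{\mathcal G}$, so
\begin{equation}
\gamma^{(1)}h_*-6L\sigma^{(1)}=\varepsilon\,(N^2w)_{rr}.
\label{eq:firsteq}
\end{equation}
By Eq.~\eqref{eq:average}, the right side has angular average $\varepsilon h_*$. Averaging the equation and using the injectivity of the map \eqref{eq:linear}, we obtain for every spin
\begin{equation}
\gamma^{(1)}=\varepsilon,\qquad \av{\sigma^{(1)}}=0 .
\label{eq:first}
\end{equation}
As an illustration, for slow rotation Eq.~\eqref{eq:firsteq} gives
\begin{equation}
\sigma^{(1)}=-\frac{7\varepsilon a^2(3x^2-1)}{90Mr^3}\left(1+\frac{3M}{r}+\frac{48M^2}{7r^2}\right),
\end{equation}
up to terms of order $a^4$. The same profile appears in the quadrupole of the scalar field in Gauss-Bonnet gravity \cite{AY}, which has the same source.

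%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em The stress-energy tensor.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The Einstein equations now give
\begin{equation}
8\pi\langle T_{\mu\nu}\rangle=2P_{\mu\nu}-2g_{\mu\nu}\tr P ,
\end{equation}
with $P_{\mu\nu}$ listed in the \textit{Supplemental Material}. This tensor is conserved by the Bianchi identity, and it has the trace \eqref{eq:anomaly} by Theorem 1. In the Carter frame its only off-diagonal components are an azimuthal momentum density and an $r\theta$ stress. There is no radial flux of energy or angular momentum. Because $\sigma\in\mathcal B^2$, the frame components at large $r$ are
\begin{equation}
8\pi\langle T_{ab}\rangle=\frac{q}{r^4}\operatorname{diag}(1,-1,1,1)+O(r^{-9/2}).
\end{equation}
As in Refs.~\cite{CCO,Fernandes}, $q$ measures a traceless tail that the anomaly does not fix. It is not a conserved gauge charge, and we will determine it from the first law.

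%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Properties of the solutions.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Take $z\geq0$. We have $F=2Mr+O(1)$ and $\sigma=O(r^{-5/2})$, with corresponding decay of derivatives. The metric is therefore asymptotically flat, with ADM mass $M$ and angular momentum $J=Ma$. It is analytic on the whole exterior, including the axis.

The function $\Delta(r)$ is analytic with a simple zero at $r_+$. This is all that the Kruskal-type extension of Kerr \cite{BL} uses. Hence $\hat g$ extends analytically through a bifurcate Killing horizon, and $r$ is an analytic function on the extension. By Theorem 1, $g$ also extends to a neighborhood of this horizon, where it obeys Eq.~\eqref{eq:trace} by analytic continuation. In particular, $\langle T_{\mu\nu}\rangle$ is regular on both the future and the past horizon.

Outgoing principal null rays reach infinity from every point with $r>r_+$. Just behind the future horizon, $r$ decreases along all future-directed causal curves. The Killing horizon is therefore the event horizon. A regular stationary and axisymmetric conformal factor changes neither $\Omega$ nor $\kappa$ \cite{JK}. Equations \eqref{eq:kappa} and \eqref{eq:Mq} then give the temperature $T=\kappa/2\pi$ and the area as
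\begin{equation}
\begin{aligned}
T&=\frac{Dr_+}{2\pi X}=\frac{r_+-M}{2\pi(r_+^2+a^2-2\gamma)},\\
A_H&=4\pi X\,\av{e^{2\sigma}}\big|_{r=r_+}.
\end{aligned}
\label{eq:TA}
\end{equation}
The temperature is constant on the horizon, so the zeroth law holds exactly.

The metric is circular. Its light rays are those of $\hat g$, whose Hamilton-Jacobi equation separates \cite{Carter}. Light rings and shadows therefore depend only on the algebraic function \eqref{eq:F}.

Uniqueness identifies two special cases. For $a=\beta=0$ the solution is $\sigma=0$, $\gamma=\alpha$, which is the black hole of Ref.~\cite{CCO}. For $\alpha=\beta$ and $z=1-2D$ it is Kerr.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent{\bf{\em Addressing the first law.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Now fix arbitrary values of $\alpha$ and $\beta$, so that Theorem 1 applies for large $r_+$. The solutions have three parameters, and we look for two-parameter families on which
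\begin{equation}
dM=T\,dS+\Omega\,dJ
\label{eq:firstlaw}
\end{equation}
for some function $S$. On a one-parameter static family this equation merely defines $S$. With rotation it is an integrability condition. Conditions of this kind were used in Ref.~\cite{BM}, and Ref.~\cite{Liu} used one to fix a Proca hair at order $a^2$. Here the condition can be solved exactly.

Define
\begin{equation}
\tau=1/X,\qquad Q=q-\gamma=2Mr_+-X .
\end{equation}
We have $r_+^{-2}=(1+z)\tau$, and $\gamma/r_+^2$ vanishes at $\tau=0$. By Theorem 1, $\gamma$ itself is therefore analytic in $(z,D,\tau)$, including at $\tau=0$. Equation \eqref{eq:Mq} becomes
\begin{equation}
(1+z)(1+Q\tau)=2-2D+4D\gamma\tau .
\end{equation}
Let $D$ lie in a compact interval $I\subset(0,1)$ and let $Q$ be bounded. For small $\tau$, the implicit function theorem solves this equation for an analytic function $z(\tau,D,Q)=1-2D+O(\tau)$. The limit $\tau=0$ lies on the Kerr line, so Eqs.~\eqref{eq:first} and \eqref{eq:TA} give
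\begin{equation}
\gamma=\varepsilon+\tau\,\Gamma(\tau,D,Q),\qquad A_H=4\pi X\left[1+O(\tau^2)\right],
\label{eq:Gamma}
\end{equation}
with $\Gamma$ analytic at $\tau=0$.

By a family we mean a function $Q(\tau,D)$, defined for $D\in I$ and small $\tau>0$. Its black holes are the members with $z\geq0$, with either sign of $a$. Since $\Omega\,dJ=d(J^2)/(2MX)$, Eq.~\eqref{eq:firstlaw} makes sense for all members.

\smallskip
\noindent\textbf{Theorem 2.} \textit{(a) Exactly one family is analytic at $\tau=0$, has $q\to0$ there, and obeys Eq.~\eqref{eq:firstlaw}. On this family
\begin{equation}
S=\frac{A_H}{4}-2\pi(\alpha-\beta)\ln\frac{A_H}{A_0}+O(A_H^{-1}),
\label{eq:entropy}
\end{equation}
where $A_0$ is a reference area and $S$ is defined up to a constant.}

\textit{(b) For each $\chi<1$, one can choose $I$ and $M_0$ so that this family contains a black hole for every $(M,J)$ with $M>M_0$ and $|J|\leq\chi M^2$.}

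\textit{(c) On any bounded $C^1$ family that obeys Eq.~\eqref{eq:firstlaw}, the entropy is given by Eq.~\eqref{eq:entropy} with a remainder $O(1)$.}
\smallskip

\noindent\textit{Proof.} The definitions imply $M^2X=\frac14(X+Q)^2+J^2$. Differentiating,
\begin{equation}
dM-\Omega\,dJ=\frac{(r_+-M)\,dX+r_+\,dQ}{2X}.
\end{equation}
We divide by $T$ and use $r_+-M=Dr_+(1-2\gamma\tau)$, Eq.~\eqref{eq:Gamma} and $\tau^2dX=-d\tau$. This gives
\begin{equation}
\frac{dM-\Omega\,dJ}{\pi T}=d(X-2\varepsilon\ln X)+2\Gamma\,d\tau+\frac{dQ}{D}.
\end{equation}
Write $S=\pi(X-2\varepsilon\ln X+\mathfrak s)$ and set $\Phi=Q-D\mathfrak s$. The first law is then equivalent to
\begin{equation}
d\Phi=-2D\Gamma\,d\tau-\mathfrak s\,dD .
\label{eq:dPhi}
\end{equation}
In components, $\mathfrak s=-\partial_D\Phi$, $Q=\Phi-D\partial_D\Phi$, and
\begin{equation}
\partial_\tau\Phi=-2D\,\Gamma\left(\tau,D,\Phi-D\partial_D\Phi\right).
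\label{eq:HJ}
\end{equation}
This is an analytic first-order equation solved for $\partial_\tau\Phi$. By the Cauchy-Kovalevskaya theorem, each analytic initial value $\Phi(0,D)$ determines a unique analytic solution near $\{0\}\times I$.

The condition $q\to0$ means $Q(0,D)=-\varepsilon$. Hence $\Phi(0,D)=-\varepsilon+bD$ for a constant $b$. Adding $bD$ to $\Phi$ preserves both Eq.~\eqref{eq:HJ} and $Q$, and shifts $S$ by a constant. The family therefore exists and is unique. For $b=0$ we have $\mathfrak s=O(\tau)$, and Eq.~\eqref{eq:Gamma} gives Eq.~\eqref{eq:entropy}. This proves (a).

On this family,
\begin{equation}
\begin{aligned}
M^{-2}&=\frac{2\tau}{1-D}+O(\tau^2),\\
\frac{J^2}{M^4}&=\frac{1-2D}{(1-D)^2}+O(\tau).
\end{aligned}
\end{equation}
The last fraction has a negative derivative on $(0,1)$, and it falls from $1$ to $0$ as $D$ goes from $0$ to $1/2$. Choose $I$ so that the image of its interior contains $[0,\chi^2]$. The map $(\tau,D)\mapsto(M^{-2},J^2/M^4)$ preserves the sign of the first coordinate and is a local diffeomorphism at $\tau=0$. Its image contains a neighborhood of $\{0\}\times[0,\chi^2]$, which proves (b).

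Finally, if $Q$ is bounded then so is $\Gamma$. By Eq.~\eqref{eq:dPhi}, $\Phi$ stays bounded as $\tau\to0$. Hence $\mathfrak s=(Q-\Phi)/D$ is bounded, which proves (c). \hfill$\square$
\smallskip

The coefficient of the logarithm can be checked independently. For $n_S$ conformal scalars, $n_F$ Dirac fermions and $n_V$ vectors, the anomaly coefficients are \cite{Duff}
\begin{equation}
\begin{aligned}
360\pi\alpha&=n_S+11n_F+62n_V,\\
120\pi\beta&=n_S+6n_F+12n_V .
\end{aligned}
\end{equation}
Therefore
\begin{equation}
-2\pi(\alpha-\beta)=\frac{2n_S+7n_F-26n_V}{180}.
\end{equation}
This is the matter contribution known from one-loop determinants, which is also independent of the spin \cite{Fursaev,Solodukhin,Sen}. Here it follows from the mass, angular momentum and horizon of a backreacted Lorentzian metric. Dropping the type-B anomaly would give the wrong sign for scalars and fermions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
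\noindent{\bf{\em Discussion.}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have constructed rotating black holes sourced by the full trace anomaly that obey the zeroth and first laws exactly. The loss of circularity and of a Killing horizon found in Ref.~\cite{Fernandes} is therefore a feature of the Kerr-Schild ansatz. The anomaly itself does not require it.

The construction has three limitations. First, $\sigma$ and $\gamma$ are given by convergent series and not in closed form. Second, we have not estimated $M_0$, which may grow as $\chi\to1$. We therefore do not reach extremality, or the values $\alpha/M^2\sim1$ accessible in Ref.~\cite{Fernandes} for $\beta=0$. Third, as in Refs.~\cite{CCO,Fernandes}, the traceless part of the source comes from an ansatz. It contains no Hawking flux or thermal bath, and we do not claim that it is the expectation value in a specified quantum state.

The extremal limit is a natural next step. Equation \eqref{eq:Mq} gives $r_+=M+\sqrt{M^2-a^2-Q}$, with $Q\to\beta-\alpha$ at large mass. This suggests that the Kerr bound is shifted to $a^2\lesssim M^2+\alpha-\beta$, but a proof would need estimates that are uniform as $D\to0$.

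\onecolumngrid
\newpage
\appendix
\renewcommand{\appendixname}{Supplemental Material}

\section{Schouten tensor and the trace equation}
For $F=F(r)$, put $dv=dt+(r^2+a^2)dr/\Delta$ and $d\varphi=d\phi+a\,dr/\Delta$. The Carter frame of $\hat g$ is
\begin{equation}
e^0=\sqrt{\frac\Delta\Sigma}\,(dt-as\,d\phi),\quad
e^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad
e^2=\sqrt{\frac\Sigma s}\,dx,\quad
e^3=\sqrt{\frac s\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right].
\end{equation}
In this frame $\hat G^a{}_b=\operatorname{diag}(-\rho,-\rho,p,p)$, with $\rho=(rF_r-F)/\Sigma^2$ and $p=\rho-\hat R/2$ \cite{GG,Fernandes}. The Schouten tensor is therefore diagonal, and Eqs.~\eqref{eq:scalars} and \eqref{eq:GB} give the Weyl scalar:
\begin{gather}
2\hat P^0{}_0=2\hat P^1{}_1=\tfrac13\hat R-\rho,\qquad 2\hat P^2{}_2=2\hat P^3{}_3=\rho-\tfrac16\hat R,\\
\Sigma\hat C^2=2(F^2w)_{rr}+\Sigma\left(8\rho^2-4\rho\hat R+\tfrac13\hat R^2\right).
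\end{gather}

Next we compute the Hessian $H_{ab}=\hat\nabla_a\hat\nabla_b\sigma$. Its $(r,x)$ block is the Hessian for the two-metric $(e^1)^2+(e^2)^2$. Its $(t,\phi)$ block is $(\Delta\sigma_r\,\partial_rk+s\sigma_x\,\partial_xk)/2\Sigma$, where $k=-(e^0)^2+(e^3)^2$ and
\begin{equation}
\begin{aligned}
\partial_rk&=-\left(\frac{\Delta_r}{\Delta}-\frac{2r}{\Sigma}\right)(e^0)^2+\frac{2r}{\Sigma}(e^3)^2+\frac{4ar}{\Sigma}\sqrt{\frac s\Delta}\,e^0e^3,\\
\partial_xk&=-\frac{2a^2x}{\Sigma}(e^0)^2-\left(\frac{2x}{s}+\frac{2a^2x}{\Sigma}\right)(e^3)^2-\frac{4ax}{\Sigma}\sqrt{\frac\Delta s}\,e^0e^3 .
\end{aligned}
\end{equation}
With $\ell=\frac12\ln\Sigma$ and $B=\Delta\ell_r\sigma_r-s\ell_x\sigma_x$, the nonzero components are
\begin{equation}
\begin{aligned}
\Sigma H^0{}_0&=\tfrac12\Delta_r\sigma_r-B, &\qquad \Sigma H^1{}_1&=\Delta\sigma_{rr}+\tfrac12\Delta_r\sigma_r-B,\\
\Sigma H^3{}_3&=-x\sigma_x+B, & \Sigma H^2{}_2&=s\sigma_{xx}-x\sigma_x+B,\\
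\Sigma H_{03}&=a\sqrt{\Delta s}\,(r\sigma_r-x\sigma_x)/\Sigma, & \Sigma H_{12}&=\sqrt{\Delta s}\,(\sigma_{rx}-\ell_x\sigma_r-\ell_r\sigma_x).
\end{aligned}
\end{equation}
The Schouten tensor of $g=e^{2\sigma}\hat g$ is $P=\hat P-H+d\sigma\otimes d\sigma-\frac12|d\sigma|^2_{\hat g}\,\hat g$. Let $\mathcal P$ denote its components in the frame $e^a$, with indices raised by $\hat g$. The nonzero ones are given by
\begin{equation}
\begin{aligned}
U&\equiv\Sigma(\mathcal P^0{}_0+\mathcal P^1{}_1)=\tfrac13F_{rr}-\Sigma\rho-(\Delta\sigma_r)_r+2B-s\sigma_x^2,\\
V&\equiv\Sigma(\mathcal P^2{}_2+\mathcal P^3{}_3)=-\tfrac16F_{rr}+\Sigma\rho-(s\sigma_x)_x-2B-\Delta\sigma_r^2,\\
U_-&\equiv\Sigma(\mathcal P^0{}_0-\mathcal P^1{}_1)=\Delta(\sigma_{rr}-\sigma_r^2),\\
V_-&\equiv\Sigma(\mathcal P^3{}_3-\mathcal P^2{}_2)=s(\sigma_{xx}-\sigma_x^2),\\
W_1&\equiv-\Sigma\mathcal P_{12}=\sqrt{\Delta s}\,(\sigma_{rx}-\sigma_r\sigma_x-\ell_x\sigma_r-\ell_r\sigma_x),\\
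W_2&\equiv-\Sigma\mathcal P_{03}=a\sqrt{\Delta s}\,(r\sigma_r-x\sigma_x)/\Sigma .
\end{aligned}
\end{equation}
It follows that $e^{2\sigma}\Sigma R=6(U+V)$ and
\begin{equation}
Z=U^2+V^2+4UV-U_-^2-V_-^2-4W_1^2+4W_2^2 .
\end{equation}
Together with $C^2=e^{-4\sigma}\hat C^2$ and Eq.~\eqref{eq:GB}, this gives Eq.~\eqref{eq:E}.

\section{The trace equation on $\mathbb H^2\times S^2$}
We prove statement (i). Set $r_+=1$, express $M$ and $q$ through Eq.~\eqref{eq:Mq}, and let $(z,D,\gamma)$ range over a small neighborhood of $K\times\{0\}$. Say that a function has order $m$ if it equals $\lambda^m$ times a function that is analytic in these parameters and in $(1/\lambda,x^2)$ on a neighborhood of $[0,1]^2$. An $r$ derivative lowers the order by one.

The functions $r/\lambda$, $\Sigma/\lambda^2$ and $(r^2+z)/\lambda^2$ have order zero. They are bounded away from zero because $D>0$ and $z>-1$. By Eqs.~\eqref{eq:seed} and \eqref{eq:F}, $F$ has order $1$ and $F-N$ has order $-2$. Consequently $\Sigma\rho$ has order $-2$, while $F_{rr}$ and $\Sigma\hat C^2$ have order $-4$.

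Since $\Delta$ has order $2$ and vanishes at $\lambda=1$, we can write
\begin{equation}
\Delta=D^2(\lambda^2-1)\,n(\lambda),
\end{equation}
with $n$ of order zero. At $\gamma=0$ we have $n=1$. Hence $n=1+O(\gamma)$ uniformly, and $\Delta>0$ for $r>1$.

Let $\nabla_1$ and $\nabla_2$ be the covariant derivatives on $\mathbb H^2$ and $S^2$, and let a superscript $\circ$ denote the trace-free part. We have $|\nabla_1\lambda|^2=\lambda^2-1$ and $|\nabla_2x|^2=s$. The Hessians of $\lambda$ and $x$ are $\lambda$ and $-x$ times the metric of the respective factor. For $\sigma=\sigma(\lambda,x)$, these facts give
\begin{equation}
\begin{gathered}
(\Delta\sigma_r)_r=\nabla_1\!\cdot(n\nabla_1\sigma),\qquad (s\sigma_x)_x=\nabla_2\!\cdot\!\nabla_2\sigma,\qquad
\Delta\sigma_r^2=n|\nabla_1\sigma|^2,\qquad s\sigma_x^2=|\nabla_2\sigma|^2,\\
B=n\nabla_1\ell\cdot\nabla_1\sigma-\nabla_2\ell\cdot\nabla_2\sigma,\\
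U_-^2=2n^2\left|(\nabla_1\nabla_1\sigma-\nabla_1\sigma\otimes\nabla_1\sigma)^\circ\right|^2,\qquad
V_-^2=2\left|(\nabla_2\nabla_2\sigma-\nabla_2\sigma\otimes\nabla_2\sigma)^\circ\right|^2,\\
W_1^2=n\left|\nabla_1\nabla_2\sigma-\nabla_1\sigma\otimes\nabla_2\sigma-\nabla_1\sigma\otimes\nabla_2\ell-\nabla_1\ell\otimes\nabla_2\sigma\right|^2,\\
W_2^2=zn\,\Sigma^{-2}\left|r\,\nabla_1\sigma\otimes\nabla_2x-x\,\nabla_1r\otimes\nabla_2\sigma\right|^2 .
\end{gathered}
\end{equation}
Thus $\mathcal E$ is a polynomial in $e^{2\sigma}$, $\nabla\sigma$ and $\nabla\nabla\sigma$, whose coefficients are analytic tensor fields on all of $Y$.

The coefficients are built from functions of order at most zero and from the fields $\nabla_1\lambda/\lambda$ and $\nabla_2x$. They are bounded with bounded gradient, and they depend analytically on the parameters in that norm. Every term of $\mathcal E$ contains either a derivative of $\sigma$ or a coefficient of order at most $-4$. Since $C^{0,1/2}(Y)$ is a Banach algebra, every term is an analytic map into $\lambda^{-5/2}C^{0,1/2}(Y)$. The operator preserves the rotational symmetries and $x\to-x$, so it takes values in $\mathcal B^0$. This proves (i).

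\section{Kernel and range of $L$}
We prove statement (ii). Functions in $\mathcal B^2$ vanish at infinity, so $L$ is injective by the maximum principle. For $u\in\mathcal B^2$,
\begin{equation}
\int_1^\Lambda\av{Lu}\,d\lambda=(\Lambda^2-1)\,\partial_\lambda\av u(\Lambda)=O(\Lambda^{-3/2}).
\end{equation}
The integral condition is therefore necessary.

For the converse we use the interior elliptic estimate \cite{GiTr}. On a unit ball, the $C^{2,1/2}$ norm of a weak solution of $Lu=h$ is bounded by a constant times $\|u\|_{L^2}+\|h\|_{C^{0,1/2}}$, taken on the concentric ball of radius two. The constant is the same for all balls because $Y$ is homogeneous. On each such ball $\lambda$ varies by a bounded factor. It is thus enough to find a solution with $(\av{u^2})^{1/2}=O(\lambda^{-5/2})$.

Let $h\in\mathcal B^0$ satisfy $\int_1^\infty\av h\,d\lambda=0$, and write $h=\av h+h_\perp$. The function
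\begin{equation}
u_0(\lambda)=\int_\lambda^\infty\frac{d\mu}{\mu^2-1}\int_\mu^\infty\av h(\mu')\,d\mu'
\end{equation}
obeys $Lu_0=\av h$ for $\lambda>1$ and is $O(\lambda^{-5/2})$. The inner integral vanishes at $\mu=1$. Hence $u_0$ is $C^1$ at $\lambda=1$ and is a weak solution on all of $Y$. It follows that $u_0\in\mathcal B^2$.

To treat $h_\perp$, solve $Lu=h_\perp$ on $\{\lambda\leq\Lambda\}$ with $u=0$ on the boundary. By uniqueness, $u$ depends only on $(\lambda,x)$, is even in $x$, and has $\av u=0$. It contains only spherical harmonics of degree two or more, so $\av{|\nabla_2u|^2}\geq6\,\av{u^2}$.

Let $L_1$ be the Laplacian of $\mathbb H^2$, let $\nu=(\av{u^2})^{1/2}$, and let $c=\sup\lambda^{5/2}|h_\perp|$. Where $\nu>0$, the Cauchy-Schwarz inequality gives $|\nabla_1\nu|^2\leq\av{|\nabla_1u|^2}$. Therefore
\begin{equation}
\nu L_1\nu\geq\av{uL_1u}=\av{uh_\perp}+\av{|\nabla_2u|^2}\geq6\nu^2-c\,\lambda^{-5/2}\nu .
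\end{equation}
Also
\begin{equation}
L_1\lambda^{-5/2}=\tfrac{15}{4}\lambda^{-5/2}-\tfrac{35}{4}\lambda^{-9/2}\leq\tfrac{15}{4}\lambda^{-5/2}.
\end{equation}
The function $f=\nu-\frac49c\,\lambda^{-5/2}$ thus satisfies $L_1f\geq6f$ wherever $\nu>0$. It has no positive interior maximum and is nonpositive on the boundary. Hence $\nu\leq\frac49c\,\lambda^{-5/2}$, independently of $\Lambda$.

By the interior estimate and the Arzel\`a-Ascoli theorem, a subsequence of these solutions converges locally as $\Lambda\to\infty$. The limit is a function $u_\perp\in\mathcal B^2$ with $Lu_\perp=h_\perp$. Then $L(u_0+u_\perp)=h$, which proves (ii).

\end{document}
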